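\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROB}[THM]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Tangles are Decided by Greedily Chosen Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elbracht, Kneip and Teegen proved that for every $k$-tangle in a finite graph $G=(V,E)$ one can weight the vertices by non-negative integers so that the tangle orients each separation of order $<k$ towards its heavier side. We give a short counting proof, which needs no result from linear programming and produces weights of at most $2k\abs{V}$. It also applies to tangles of hypergraphs and to edge-tangles of graphs.
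\end{abstract}

\section{Introduction}

Robertson and Seymour~\cite{GMX} introduced tangles as a way of describing a highly connected region of a graph without listing its vertices. A $k$-tangle declares one side of each separation of order $<k$ to be `big' and the other to be `small', subject to the rule that three small sides never cover the graph.

Suppose, for example, that $X$ is a set of at least $3k-2$ pairwise adjacent vertices. Each separation of order $<k$ has one side that contains $X$, while its other side contains at most $k-1$ vertices of~$X$. Calling the former side big defines a $k$-tangle, and we can recognise the big sides of this tangle by counting vertices of~$X$. Diestel, Hundertmark and Lemanczyk~\cite{DHL} asked whether such a count is available for every tangle:

\begin{PROB}\label{prob:set}
Does every tangle in a graph admit a vertex set $X$ such that each of its separations has more vertices of $X$ on its big side than on its small side?
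\end{PROB}

The answer is positive for $k$-tangles in $(k-1)$-connected graphs with at least $4(k-1)$ vertices, as shown by Elbracht~\cite{Elbracht}, and for $k$-tangles that extend to $2k$-tangles, as shown by Diestel, Elbracht and Jacobs~\cite{DEJ}. The general case appears to be open. Elbracht, Kneip and Teegen~\cite{EKT}, however, proved that the answer is always positive if vertices may be counted with multiplicities, or \emph{weights}. Building on their theorem, Albrechtsen, von Bergen, Jacobs, Knappe and Wollan~\cite{ABJKW} showed that the total weight can be bounded in terms of~$k$.

The proof in~\cite{EKT}, the only earlier one we know of, records in a matrix how the maximal separations of the tangle divide each other's separators. It applies Tucker's theorem from linear programming to the skew-symmetric part of this matrix, distinguishes two cases according to the support of the resulting vector, perturbs the weights in one of these cases, and passes from real to integer weights by approximation.

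In this paper we replace these steps with a greedy rule. Start with all weights zero. As long as there is a maximal separation whose big side is not the heavier one, add $1$ to the weights on its big side and subtract $1$ from those on its small side, resetting negative weights to zero. After $n$ such corrections all weights are at most $\sqrt{n\abs{V}}$, while a double count shows that some weight is at least~$n/(2k)$. So the corrections must come to an end. This argument quotes no other result, the weights are integers throughout, and it gives an explicit bound on them.

Two ingredients are borrowed. The idea of comparing the separators of two maximal separations by means of their supremum is from~\cite{EKT}: our inequality~\eqref{eq:corner} is a one-sided form of their Lemma~3, and we prove it directly. The correction rule is a non-negative variant of Rosenblatt's perceptron rule~\cite{Rosenblatt}, and the square-root estimate comes from its analysis by Block~\cite{Block} and Novikoff~\cite{Novikoff}; see~\cite{RP} for the relation of that analysis to linear programming duality. The other half of their analysis assumes that suitable weights exist. Our double count takes the place of this assumption.

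Section~\ref{sec:deciders} contains the definitions and the complete proof, which also covers hypergraphs and regular profiles. In Section~\ref{sec:edge} we adapt the double count to edge-tangles of graphs, and thereby recover the remaining existence theorems of~\cite{EKT}.

\section{Weighted deciders}\label{sec:deciders}

Let $G=(V,E)$ be a finite graph and $k$ a positive integer. A pair $(A,B)$ of subsets of $V$ is a \emph{separation} of $G$ if $G[A]\cup G[B]=G$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $\abs{A\cap B}$. A \emph{$k$-tangle} in $G$ is a set $\tau$ obtained by selecting exactly one of $(A,B)$ and $(B,A)$ for each separation of order $<k$, in such a way that $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for any three elements $(A_i,B_i)$ of~$\tau$, distinct or not. We let $\N=\{0,1,2,\dots\}$, and write $f(U)\coloneqq\sum_{u\in U}f(u)$ for any $f\colon V\to\R$ and $U\sub V$.

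Apart from the bound in its last sentence, the following is~\cite[Theorem~2]{EKT}.

\begin{THM}\label{thm:main}
For every $k$-tangle $\tau$ in a finite graph $G=(V,E)$ there is a function $w\colon V\to\N$ such that all separations $(A,B)$ of $G$ of order $<k$ satisfy
\[ (A,B)\in\tau\quad\Longleftrightarrow\quad w(A)<w(B). \]
Moreover, $w$ can be chosen with all its values at most $2k\abs{V}$.
\end{THM}

A function $w\colon V\to\N$ satisfying this equivalence is a \emph{weighted decider} for~$\tau$.

As usual, let $(A,B)\le(C,D)$ if $A\sub C$ and $B\supseteq D$. The \emph{maximal} elements of $\tau$ are those that are maximal in this partial order. We first show that in any list of maximal elements some vertex lies on the big side considerably more often than on the small side. This will later force the weight of that vertex to grow.

\begin{LEM}\label{lem:count}
Let $(A_1,B_1),\dots,(A_n,B_n)$ be maximal elements of a $k$-tangle $\tau$ in~$G$, where $n\ge1$ and repetitions are allowed. For $v\in V$ let
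\[ d(v)\coloneqq\abs{\{i: v\in B_i\}}-\abs{\{i: v\in A_i\}}. \]
Then $d(v)\ge n/(2k)$ for some vertex~$v$.
\end{LEM}

\begin{proof}
Write $S_i\coloneqq A_i\cap B_i$, and let $p$ be the number of ordered pairs $(i,j)$ with $(A_i,B_i)\ne(A_j,B_j)$.

Consider such a pair. Any vertex or edge of $G$ that lies in neither $G[A_i]$ nor $G[A_j]$ lies in $G[B_i\cap B_j]$. Hence $(A_i\cup A_j,\,B_i\cap B_j)$ is a separation whose reverse is not in~$\tau$. It is not in $\tau$ itself, as it lies above two distinct maximal elements, so its order is at least~$k$. Its separator is the disjoint union of $S_j\cap B_i$ and $S_i\sm A_j$. Thus $\abs{S_j\cap B_i}+\abs{S_i\sm A_j}\ge k>\abs{S_i}$, and so
\begin{equation}\label{eq:corner}
\abs{S_j\cap B_i}>\abs{S_i\cap A_j}.
\end{equation}
For all other pairs $(i,j)$ the two sides of~\eqref{eq:corner} are equal. Exchanging the names of $i$ and $j$ in the subtracted terms, we therefore obtain
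\begin{equation}\label{eq:separators}
\sum_j d(S_j)=\sum_{i,j}\bigl(\abs{S_j\cap B_i}-\abs{S_j\cap A_i}\bigr)
=\sum_{i,j}\bigl(\abs{S_j\cap B_i}-\abs{S_i\cap A_j}\bigr)\ge p.
\end{equation}

Since $\tau$ is a tangle we have $A_j\ne V$, so for each $j$ we can pick a vertex $v_j\in B_j\sm A_j$. The separation $(A_i,B_i)$ contributes $1$ to $d(v_j)$ if it equals $(A_j,B_j)$, and at least $-1$ otherwise. Hence
\begin{equation}\label{eq:vertices}
\sum_j d(v_j)\ge n^2-2p.
\end{equation}
Together, \eqref{eq:separators} and~\eqref{eq:vertices} give $\sum_j\bigl(2d(S_j)+d(v_j)\bigr)\ge n^2$. The left-hand side is a sum of fewer than $2kn$ values of~$d$, counted with multiplicity, so one of these is at least $n/(2k)$.
\end{proof}

It remains to run the greedy rule.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define functions $w_0,w_1,\ldots\colon V\to\N$, starting with $w_0\coloneqq0$. If $w_{i-1}(A)<w_{i-1}(B)$ for all maximal $(A,B)\in\tau$, we stop. Otherwise we choose a maximal element $(A_i,B_i)$ of $\tau$ with $w_{i-1}(A_i)\ge w_{i-1}(B_i)$, let $f_i\coloneqq\mathbf{1}_{B_i}-\mathbf{1}_{A_i}$ be the difference of the indicator functions of its sides, and put
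\[ w_i(v)\coloneqq\max\{0,\;w_{i-1}(v)+f_i(v)\}. \]
This step increases the sum of the squared weights by at most $\abs{V}$, since $w_i(v)^2\le(w_{i-1}(v)+f_i(v))^2$ and hence
\[ \sum_v w_i(v)^2-\sum_v w_{i-1}(v)^2\le 2\bigl(w_{i-1}(B_i)-w_{i-1}(A_i)\bigr)+\sum_v f_i(v)^2\le\abs{V}. \]
After $n\ge1$ steps all weights are therefore at most $\sqrt{n\abs{V}}$. On the other hand, Lemma~\ref{lem:count} provides a vertex $v$ with
\[ w_n(v)\ge f_1(v)+\dots+f_n(v)=d(v)\ge n/(2k). \]
Comparing the two bounds yields $n\le4k^2\abs{V}$. So the process stops, with a function $w$ whose values are at most $2k\abs{V}$.

Every $(A,B)\in\tau$ lies below some maximal $(C,D)\in\tau$, and so $w(A)\le w(C)<w(D)\le w(B)$. If a separation $(A,B)$ of order $<k$ is not in~$\tau$, then $(B,A)$ is, and $w(B)<w(A)$.
\end{proof}

The proof made little use of the graph. Call a set $\vec U$ of pairs $(A,B)$ with $A\cup B=V$ a \emph{universe} on $V$ if $(A,B),(C,D)\in\vec U$ implies $(B,A),(A\cup C,\,B\cap D)\in\vec U$, and define orders and weighted deciders as before. The tangle condition was needed only to exclude the two configurations named in the next statement, so we have proved this too:

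\begin{THM}\label{thm:profile}
Let $\vec U$ be a universe on a finite set~$V$, and let $P$ consist of exactly one of $(A,B)$ and $(B,A)$ for each $(A,B)\in\vec U$ of order $<k$. If $P$ has no element of the form $(V,B)$ and no subset of the form $\{(A,B),(C,D),(B\cap D,\,A\cup C)\}$, then $P$ has a weighted decider with values at most $2k\abs{V}$.\qed
\end{THM}

These hypotheses hold for $k$-tangles of hypergraphs and, more generally, for the regular $k$-profiles in $\vec U$ in the sense of~\cite{DHL}. Thus Theorem~\ref{thm:profile} includes~\cite[Theorem~5]{EKT}.

\section{Edge-tangles}\label{sec:edge}

Edge-tangles orient the small edge cuts of a graph instead of its separations. As in~\cite{EKT}, we allow the edges to carry weights. Let $V$ be a finite set, let $e\colon V^2\to\R_{\ge0}$ be symmetric, and write $e(X,Y)\coloneqq\sum_{x\in X}\sum_{y\in Y}e(x,y)$. A \emph{cut} is a pair $(A,B)$ of complementary subsets of~$V$, and its \emph{order} is $e(A,B)$. For $r>0$, an \emph{$r$-profile} in $(V,e)$ is a set $\tau$ obtained by selecting exactly one of $(A,B)$ and $(B,A)$ for each cut of order $<r$, in such a way that $(V,\emptyset)\notin\tau$ and $(B\cap D,\,A\cup C)\notin\tau$ whenever $(A,B),(C,D)\in\tau$.

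In a $k$-edge-tangle of a multigraph any three big sides have a common vertex. It is therefore a $k$-profile, with $e(x,y)$ the number of edges between $x$ and~$y$. So the following result,~\cite[Theorem~7]{EKT}, provides weighted deciders for all edge-tangles of multigraphs.

\begin{THM}\label{thm:edge}
For every $r$-profile $\tau$ in $(V,e)$ there is a function $w\colon V\to\N$ such that $\tau$ consists of precisely those cuts $(A,B)$ of order $<r$ that satisfy $w(A)<w(B)$.
\end{THM}

Only the double count needs to be adapted. Its first step is now a one-sided form of~\cite[Lemma~8]{EKT}.

\begin{LEM}\label{lem:edgecount}
Let $\tau$ be an $r$-profile in $(V,e)$ whose elements have order at most $r-1$. Let $(A_1,B_1),\dots,(A_n,B_n)$ be maximal elements of~$\tau$, where $n\ge1$ and repetitions are allowed, and define $d$ as in Lemma~\ref{lem:count}. Then $d(v)\ge n/(2r)$ for some $v\in V$.
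\end{LEM}

\begin{proof}
Define $p$ and the $v_j$ as in the proof of Lemma~\ref{lem:count}, so that~\eqref{eq:vertices} holds. Let $e_j(X)\coloneqq e(A_j\cap X,\,B_j\cap X)$ be the weight of those edges of the $j$th cut that have both ends in~$X$.

If $(A_i,B_i)\ne(A_j,B_j)$, then neither $(A_i\cup A_j,\,B_i\cap B_j)$ nor its reverse lies in~$\tau$, so this cut has order at least~$r$. Hence
\begin{align*}
e_j(B_i)+e(A_i,\,B_i\cap B_j)&=e(A_i\cup A_j,\,B_i\cap B_j)\ge r,\\
e_i(A_j)+e(A_i,\,B_i\cap B_j)&\le e(A_i,B_i)\le r-1,
\end{align*}
and thus $e_j(B_i)-e_i(A_j)\ge1$. For all other pairs $(i,j)$ we have $e_j(B_i)=e_i(A_j)=0$.

The $i$th cut contributes $2$ to $d(x)+d(y)$ if $x,y\in B_i$, contributes $-2$ if $x,y\in A_i$, and contributes $0$ otherwise. Exchanging $i$ and $j$ as before, we get
\begin{align*}
\sum_j\sum_{(x,y)\in A_j\times B_j}e(x,y)\bigl(d(x)+d(y)\bigr)
&=2\sum_{i,j}\bigl(e_j(B_i)-e_j(A_i)\bigr)\\
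&=2\sum_{i,j}\bigl(e_j(B_i)-e_i(A_j)\bigr)\ge2p.
\end{align*}
Adding~\eqref{eq:vertices} gives a linear combination of values of $d$ that is at least~$n^2$. Its coefficients are non-negative and sum to at most $2(r-1)n+n<2rn$, so some value of $d$ is at least $n/(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The finitely many elements of $\tau$ all have order $<r$. Multiplying $e$ and $r$ by a large common factor, we may assume that they all have order at most $r-1$. The proof of Theorem~\ref{thm:main} now applies, with $r$ in place of $k$ and Lemma~\ref{lem:edgecount} in place of Lemma~\ref{lem:count}.
\end{proof}

For a $k$-edge-tangle of a multigraph no rescaling is needed, and the weights are again at most $2k\abs{V}$. The count in Lemma~\ref{lem:edgecount} uses that every edge has just two ends. Some such restriction is necessary, since edge-tangles of hypergraphs need not have weighted deciders~\cite[Theorem~10]{EKT}.

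\begin{thebibliography}{10}

\bibitem{ABJKW}
S.~Albrechtsen, H.~von Bergen, R.\,W.~Jacobs, P.~Knappe and P.~Wollan,
\emph{On vertex sets inducing tangles}, arXiv:2411.13656 (2024).

\bibitem{Block}
H.\,D.~Block,
\emph{The perceptron: a model for brain functioning.~I}, Rev. Modern Phys. \textbf{34} (1962), 123--135.

\bibitem{DEJ}
R.~Diestel, C.~Elbracht and R.\,W.~Jacobs,
\emph{Point sets and functions inducing tangles of set separations}, arXiv:2107.01087 (2021).

\bibitem{DHL}
R.~Diestel, F.~Hundertmark and S.~Lemanczyk,
\emph{Profiles of separations: in graphs, matroids, and beyond}, Combinatorica \textbf{39} (2019), 37--75.

\bibitem{Elbracht}
C.~Elbracht,
\emph{Tangles determined by majority vote}, Master's thesis, Universit\"at Hamburg, 2017.

\bibitem{EKT}
C.~Elbracht, J.\,L.~Kneip and M.~Teegen,
\emph{Tangles are decided by weighted vertex sets}, Advances in Combinatorics 2020:9, doi:10.19086/aic.13691, arXiv:1811.06821.

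\bibitem{Novikoff}
A.\,B.\,J.~Novikoff,
\emph{On convergence proofs on perceptrons}, Proceedings of the Symposium on the Mathematical Theory of Automata, vol.~12, Polytechnic Institute of Brooklyn, 1962, 615--622.

\bibitem{RP}
A.~Ramdas and J.~Pe\~na,
\emph{Towards a deeper geometric, analytic and algorithmic understanding of margins}, arXiv:1406.5311 (2014).

\bibitem{GMX}
N.~Robertson and P.\,D.~Seymour,
\emph{Graph minors.~X. Obstructions to tree-decomposition}, J.~Combin. Theory Ser.~B \textbf{52} (1991), 153--190.

\bibitem{Rosenblatt}
F.~Rosenblatt,
\emph{The perceptron: a probabilistic model for information storage and organization in the brain}, Psychological Review \textbf{65} (1958), 386--408.

\end{thebibliography}

\end{document}
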